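\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Polynomial complexity of the discrete CBO algorithm]{Polynomial complexity in the dimension for a discrete consensus-based optimization algorithm with strong heterogeneous noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bg}{\mathbf g}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
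\newcommand{\eps}{\varepsilon}

\begin{document}


\begin{abstract}
We study how the cost of the discrete consensus-based optimization (CBO) algorithm with componentwise noises depends on the dimension $d$. For weak noises, we show that the algorithm led by its best agent needs $e^{c\sqrt d}$ function evaluations, even on a separable quadratic. For strong Gaussian noises, with intensity in an interval independent of $d$, we prove a polynomial bound. With polynomially many agents and steps, the algorithm finds a point that is globally $\eps$-optimal on every $k$-dimensional coordinate subspace through it. Here the representative point is the usual Gibbs mean, or the best agent, mixed with a polynomially small multiple of a second Gibbs mean. As a consequence, the algorithm globally minimizes the Rastrigin function, nondegenerate block-separable functions with unknown blocks, and a class of fully coupled multimodal functions, at a cost polynomial in $d$ and $1/\eps$. A variant with a comparison tolerance needs no nondegeneracy. The proof uses no mean-field limit. It shows that the sampling error of a finite swarm sustains a power-law search along the coordinate directions.
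\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}
Consensus-based optimization (CBO) is a derivative-free method in which a population of agents is attracted to a weighted mean favoring low objective values \cite{PTTM}. Componentwise noise was introduced in \cite{CJLZ} to make the method usable in high dimensions, and it does make the conditions for consensus independent of the dimension \cite{CJLZ,HJK,KHJK}. Whether it also makes {\it optimization} tractable is a different matter. The available guarantees allow the number of agents to be exponential in the dimension or in the inverse accuracy \cite{BRV1,BRV2,BHW,FKR}.

Let $L:\bbr^d\to\bbr$ be an objective function with minimum value $L_*$, and let $\cX_n=(\bx_n^1,\dots,\bx_n^N)$ be the positions of $N$ agents at time $n$. We consider the algorithm of Ko, Ha, Jin and Kim \cite{KHJK} with a full batch and heterogeneous noises:
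\begin{equation}\label{A-1}
x_{n+1}^{i,l}=x_n^{i,l}-(\gamma+\eta_n^{i,l})(x_n^{i,l}-\bar x_n^l),\qquad 1\le i\le N,\quad 1\le l\le d .
\end{equation}
Here $\gamma\in(0,1)$, and the $\eta_n^{i,l}$ are i.i.d. with mean zero and variance $\zeta^2$, independent of $\cX_0$. The representative point $\bar\bx_n$ is a convex combination of the agents. The standard choices are the Gibbs mean
\[
\bg_\beta(\cX):=\frac{\sum_j\bx^je^{-\beta L(\bx^j)}}{\sum_je^{-\beta L(\bx^j)}}
\]
and the position $\bg_\infty(\cX)$ of the best agent, ties being resolved by the smallest index.

Consensus for small $\zeta$ was proved in \cite{KHJK}, and the optimality of the outcome was left open there. With exponentially many agents, some agent is nearly optimal at time zero, and the dynamics has nothing to do. We therefore pose the problem of optimality together with its cost.
\begin{itemize}
\item (Q1: Curse of dimensionality) Does the algorithm really need a superpolynomial number of evaluations on simple objectives, or is this an artifact of the analysis?
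\item (Q2: Optimality at polynomial cost) Can \eqref{A-1} find the global minimum of objectives with exponentially many local minima, using a number of agents and steps polynomial in $d$?
\end{itemize}
No algorithm can do the latter for all Lipschitz functions. The following notions describe what \eqref{A-1} achieves.

\begin{definition}\label{D1.1}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item The $k$-coordinate gap of $L$ at $\bx$ is
\[
G_k(\bx):=L(\bx)-\inf\{L(\bz):\ \bz\mbox{ differs from }\bx\mbox{ in at most $k$ coordinates}\}.
\]
\item The function $L$ is $(k,K)$-dominated if $L-L_*\le K\,G_k$ on $\bbr^d$.
\end{enumerate}
\end{definition}

The infimum is global, so a local minimizer usually has a positive gap. A sum of arbitrary functions of disjoint blocks of at most $k$ variables is $(k,d)$-dominated.

We obtain two main results. The first answers (Q1). If $(1-\gamma)^2+2\zeta^2<1$ and $\bar\bx_n$ is the best agent, then a swarm started uniformly in $[-3,3]^d$ needs $e^{c\sqrt d}$ evaluations to come near $(1,\dots,1)$, whatever the objective (Theorem \ref{T3.1}).

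The second, which is the principal one, answers (Q2). Take Gaussian noises and
\begin{equation}\label{A-2}
\bar\bx_n=(1-\theta)\,\bg_\beta(\cX_n)+\theta\,\bg_{1/N}(\cX_n),\qquad\theta=N^{-h-2},
\end{equation}
where $h$ is a constant and $\beta$ is polynomially large or infinite. This choice belongs to the class of \cite{KHJK}. Its weights differ from the standard ones by at most $N^{-h-2}$, and no parameter changes in time. Suppose that the multiplier $\xi:=1-\gamma-\eta$ satisfies
\begin{equation}\label{A-3}
\E\log|\xi|<0\qquad\mbox{and}\qquad\E|\xi|^{1/(k(2h+5))}>1 .
\end{equation}
For every $\gamma$, this holds on a nonempty interval of values of $\zeta$ that does not depend on $d$. We prove that polynomially many agents and steps give $G_k(\bar\bx_n)\le\eps$ with high probability, under growth and nondegeneracy assumptions on $L$ (Theorem \ref{T5.1}). For dominated objectives this is global optimality, and the agents gather near the minimizer when it is unique (Theorem \ref{T6.1}). The algorithm uses only values of $L$, and the initial box need not contain a minimizer. If the leader is replaced only after a sufficient decrease, then nondegeneracy can be dropped and the second condition in \eqref{A-3} becomes $\E|\xi|^{1/k}>1$.

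The lower bound also covers \eqref{A-2} with $\beta=\infty$. Thus, on the Rastrigin benchmark of \cite{KHJK}, raising the noise intensity alone reduces the cost of one and the same algorithm from at least $e^{c\sqrt d}$ to a polynomial (Corollary \ref{C6.2}). To our knowledge, these are the first superpolynomial lower bound for CBO, and the first bound on its total cost for such multimodal objectives that is polynomial in $d$ and $1/\eps$.

We outline the proof of the upper bound. The offsets $\by_n^i:=\bx_n^i-\bar\bx_n$ satisfy
\begin{equation}\label{A-4}
y_{n+1}^{i,l}=\xi_n^{i,l}y_n^{i,l}+\delta_{n+1}^l,\qquad\xi_n^{i,l}:=1-\gamma-\eta_n^{i,l},\quad\bd_{n+1}:=\bar\bx_n-\bar\bx_{n+1}.
\end{equation}
Such recursions create power tails whose exponent $\kappa>0$ solves $\E|\xi|^\kappa=1$ \cite{Ke}. If $\bar x_n^l$ keeps moving by a tiny amount $\Delta$, then about $N\Delta^\kappa$ agents are at a macroscopic distance along the $l$-th axis, and close to $\bar\bx_n$ in all other coordinates. We call them explorers. In turn, the noise of a single explorer moves $\bar x_n^l$ by about $\theta/N$. For small $\kappa$ these two effects sustain each other, and the swarm cannot collapse in any coordinate. The main difficulty is that $\bd_n$ depends on all the noises, in an unstable way. We deal with this by proving that explorers exist simultaneously for {\it all} possible paths of the representative point, using an $\eps$-net theorem and an isoperimetric inequality for multi-affine functions of Gaussian variables.

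The upper bound has three limitations. It needs $\theta>0$, it treats only the full batch, and the degree of the polynomial is large.

Section \ref{sec:2} fixes the setting and reviews earlier work. Section \ref{sec:3} proves the lower bound. Section \ref{sec:4} establishes the existence of explorers, and Section \ref{sec:5} shows that they persist and drive the descent. Section \ref{sec:6} draws the consequences for global optimization, and Section \ref{sec:7} lists open problems.

\vspace{0.3cm}
\noindent{\bf Gallery of notation}: Superscripts $i,j$ label agents, $l$ labels coordinates, and $n,s$ denote times. We write $\|\cdot\|$ for the $\ell^\infty$-norm, $|\cdot|_2$ for the Euclidean norm, and $\|\cdot\|_{L^2}$ for the mean square norm of a random variable. We set $\mathfrak x_n^l:=(x_n^{1,l},\dots,x_n^{N,l})$ and $\cD(\mathfrak z):=\max_iz^i-\min_iz^i$. The letters $c,C$ denote positive constants which may change from line to line and never depend on $d$ or $N$.

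\section{Preliminaries}\label{sec:2}
This section states the assumptions of the upper bound and recalls what was known before.

\subsection{The CBO algorithms}\label{sec:2.1}
Fix $q\ge1$ and $\alpha\in(0,1]$. One number $K\ge\max\{d,2\}$ measures the size of the problem.
\begin{itemize}
\item[(L1)] For all $\bx$ we have $\|\bx\|^2\le K(1+L(\bx)-L_*)$. For all $a\ge1$, the function $L$ is $Ka^q$-Lipschitz with respect to $\|\cdot\|$ on $\{\|\bx\|\le a\}$.
\item[(L2)] For all $a\ge1$, $\ell\in\bbr$ and $\tau>0$, the set $\{\|\bx\|\le a,\ |L(\bx)-\ell|\le\tau\}$ meets each line parallel to a coordinate axis in a set of length at most $Ka^q\tau^\alpha$.
\end{itemize}
The agents start independently and uniformly in a box (a product of intervals) which lies in $[-K,K]^d$ and has sides of length at least $1/K$.

The noises are Gaussian with $\zeta>0$ and $\E\log|\xi|<0$. The function $\varphi(p):=\E|\xi|^p$ is then strictly convex and unbounded on $[0,\infty)$, with $\varphi(0)=1$ and $\varphi'(0)<0$. Hence there is a unique $\kappa>0$ with $\varphi(\kappa)=1$, and for $p>0$ we have $\kappa<p$ exactly when $\varphi(p)>1$.

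Let $\eps\in(0,1)$ be the accuracy. Given $h\ge0$ and $\nu\in(0,1]$, we set
\begin{equation}\label{B-1}
M:=N^\nu,\quad\theta:=M^{-h-2},\quad T:=\lceil M^{h+1}\rceil,\qquad\bar\bx_n:=(1-\theta)\bb_n+\theta\,\bg_{1/M}(\cX_n).
\end{equation}
The point $\bb_n$ and a {\it leader} $i_n$ are given by one of two rules.
\begin{itemize}
\item Rule I (standard weights). We assume (L1) and (L2), and take $\nu=1$, $h\ge2/\alpha$ and $N^{(h+2)^2}\le\beta\le\infty$. The leader is the best agent, and $\bb_n=\bg_\beta(\cX_n)$. This is \eqref{A-2}.
\item Rule II (comparison with a tolerance). We assume only (L1), and take $h=0$ and $\bb_n=\bx_n^{i_n}$. The first leader $i_0$ is the best agent. At time $n+1$, the best agent becomes the leader if its value is at most $L(\bx_{n+1}^{i_n})-\eps/4$. Otherwise $i_{n+1}=i_n$.
\end{itemize}
In both cases we assume
\begin{equation}\label{B-2}
k\kappa\,\big(1+(2h+4)\nu\big)<1 .
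\end{equation}
For Rule I this is \eqref{A-3}. For Rule II it holds with a small $\nu$ whenever $\E|\xi|^{1/k}>1$.

\begin{remark}\label{R2.1}
These conditions can be met for every $\gamma\in(0,1)$. Indeed, $\E\log|\xi|$ is continuous in $\zeta$, negative for small $\zeta$, and tends to infinity. Let $\zeta_c$ be its first zero. At $\zeta_c$, Jensen's inequality gives $\varphi(p)>1$ for every $p>0$. So \eqref{B-2} holds on an interval with right endpoint $\zeta_c$.

As $\gamma\to1$, the range $\E\log|\xi|<0<\log\E|\xi|$ of Rule II with $k=1$ becomes approximately $1.25<\zeta<1.89$. The values $\gamma=0.01$, $\zeta=0.5$ used in the simulations of \cite{KHJK} give $\E|\xi|\approx0.999$, which is just below the threshold $\E|\xi|=1$.
\end{remark}

We will use the following standard bound on Gibbs means.

\begin{lemma}\label{L2.1}
Assume (L1). If $\cX$ consists of at most $N$ points, one of which has value at most $L_*+\ell$, then $\|\bg_\beta(\cX)\|^2\le K(1+\ell+\beta^{-1}\log N)$.
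\end{lemma}
\begin{proof}
Write the weights as $w_j=e^{-\beta(L(\bx^j)-L_*)}/Z$. Then
\[
\beta\sum_jw_j(L(\bx^j)-L_*)=-\sum_jw_j\log w_j-\log Z\le\log N+\beta\ell .
\]
The claim follows from (L1) and the convexity of $\|\cdot\|^2$.
\end{proof}

\subsection{Previous results}\label{sec:2.2}
For arbitrary weights and random batches, it is proved in \cite{KHJK} that all agents converge to a common point if $\zeta$ is below a threshold which depends on $N$ but not on $d$. Byeon, Ha and Won \cite{BHW} study $\bar\bx_n=\bg_\infty(\cX_n)$ under a condition equivalent to $\E\log|\xi|<0$. Their bound on the success probability comes from the chance that an initial agent is already near a minimizer. For the Rastrigin function, this chance is exponentially small in $d$. The results of \cite{BRV1,FKR} pass through the mean-field limit. As noted in \cite{FHKM}, the constants in this approach may grow exponentially with $\beta$ or $d$; see also \cite[Remark 2.18]{BFMR}.

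The closest work is that of Bonandin, Riedl and Veneruso \cite{BRV2}. For block-separable objectives, they show that the required $\beta$ is governed by the block size rather than by $d$. Their number of agents is prescribed through a mean-field approximation constant. This constant depends on the regularity constants of the whole objective, and exponentially on $\beta$ and on the time horizon. Since $\beta$ grows like an inverse power of the accuracy, the resulting bound on the cost is not polynomial.

Several ideas used below have precedents. Heavy-tailed coordinatewise mutations have been observed to help on separable problems \cite{HGAK}. Running a swarm near its almost sure stability threshold is advocated in \cite{HEJ}. Additive noise is used against premature collapse in \cite{FHKM,SW}, and a drift involving the plain average of the swarm appears in \cite{BHMYY}. The tolerance in Rule II is the sufficient decrease test of direct search \cite{KLT}.

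\section{Discrete CBO algorithm with weak noises}\label{sec:3}
We now prove the lower bound. In this section only, the noises need not be Gaussian, the agents start independently and uniformly in $[-3,3]^d$, and
\begin{equation}\label{C-1}
\rho^2:=(1-\gamma)^2+2\zeta^2<1,\qquad\bar\bx_n=(1-\theta)\bx_n^{i_n}+\theta\bz_n,\quad\bz_n\in\operatorname{conv}\{\bx_n^1,\dots,\bx_n^N\}.
\end{equation}
The indices $i_n$ and the points $\bz_n$ may be chosen in any way, so the objective plays no role. Constants depend only on $\gamma$ and $\zeta$.

\subsection{A matrix reformulation}
Fix a deterministic sequence of leaders $(j_n)$ and a coordinate $l$, which we omit from the notation. Define
\[
(\Psi_n\mathfrak z)^i:=z^{j_n}+\xi_n^i(z^i-z^{j_n}),\qquad\Phi_{n,s}:=\Psi_{n-1}\cdots\Psi_s,\qquad\mathfrak v_n:=(1-\xi_n^i)_{i},
\]
where $\Phi_{s,s}$ is the identity. As long as $i_n=j_n$, we have
\begin{equation}\label{C-2}
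\mathfrak x_{n+1}=\Psi_n\mathfrak x_n+e_n\mathfrak v_n\qquad\mbox{for a scalar $e_n$ with}\quad|e_n|\le\theta\,\cD(\mathfrak x_n).
\end{equation}
We introduce the majorants
\begin{gather*}
U_n:=\cD(\Phi_{n,0}\mathfrak x_0)+\theta\sum_{s<n}U_s\,\cD(\Phi_{n,s+1}\mathfrak v_s),\\
V_n:=\theta\sum_{s<n}U_s\|\Phi_{n,s+1}\mathfrak v_s\|,\qquad W_n:=\|\mathfrak v_n\|\,U_n .
\end{gather*}
They depend only on $j_0,\dots,j_{n-1}$ and on the initial data and noises of the $l$-th coordinate. In particular, they are independent for different $l$. If $i_s=j_s$ for all $s<n$, then iterating \eqref{C-2} and using \eqref{A-1} gives
\begin{equation}\label{C-3}
\cD(\mathfrak x_n)\le U_n,\qquad\|\mathfrak x_n-\Phi_{n,0}\mathfrak x_0\|\le V_n,\qquad\|\mathfrak x_{n+1}-\mathfrak x_n\|\le W_n .
\end{equation}

\begin{lemma}\label{L3.1}
Define $\lambda>0$ by $e^{-3\lambda}=(1+\rho)/2$. If $\theta\le c/N$ with $c$ small enough, then $\E V_n\le1/40$ and $\E W_n\le16Ne^{-3\lambda n}$ for all $n$.
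\end{lemma}
\begin{proof}
Let $\mathfrak z$ be independent of the noises from time $s$ on, with $\max_i\|z^i\|_{L^2}\le2$. For $i\ne i'$, the three terms on the right of
\[
(\Psi_s\mathfrak z)^i-(\Psi_s\mathfrak z)^{i'}=(1-\gamma)(z^i-z^{i'})-\eta_s^i(z^i-z^{j_s})+\eta_s^{i'}(z^{i'}-z^{j_s})
\]
are orthogonal in $L^2$. By induction, any two entries of $\Phi_{n,s}\mathfrak z$ differ by at most $4\rho^{n-s}$ in $L^2$. Since $\|1-\xi\|_{L^2}\le2$, each entry changes by at most $8\rho^{n-s}$ in $L^2$ at the next step. Therefore
\[
\|\cD(\Phi_{n,s}\mathfrak z)\|_{L^2}\le8\sqrt N\rho^{n-s},\qquad\E\|\Phi_{n,s}\mathfrak z\|\le C\sqrt N .
\]
We apply this to $\mathfrak x_0$ and to $\mathfrak v_s$. As $U_s$ is independent of $\Phi_{n,s+1}\mathfrak v_s$, we get
\[
\E U_n\le8\sqrt N\rho^n+8\theta\sqrt N\sum_{s<n}\rho^{n-1-s}\,\E U_s .
\]
Thus $\E U_n\le8\sqrt N(\rho+8\theta\sqrt N)^n\le8\sqrt Ne^{-3\lambda n}$. It follows that $\E V_n\le C\theta N$, and the bound on $W_n$ follows from $\E\|\mathfrak v_n\|\le2\sqrt N$.
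\end{proof}

\subsection{The curse of dimensionality}
There are only $N^n$ ways to choose $n$ leaders. This is too few to keep many coordinates moving.

\begin{theorem}\label{T3.1}
\emph{(Lower bound)} Assume \eqref{C-1}. There are $c,d_0>0$ such that, for $d\ge d_0$, $2\le N\le e^{c\sqrt d}$ and $0\le\theta\le c/N$, the following holds with probability at least $1-1/d$:
\[
\#\Big\{l:\ x_n^{i,l}\le\frac12\Big\}\ge\frac d4\qquad\mbox{for all $i$ and all }n\le\exp\Big(\frac{cd}{\log N}\Big).
\]
\end{theorem}
\begin{proof}
Let $n_0:=\lceil C\log(Nd)\rceil$ with $C$ large. The constant $c$ is chosen afterwards.

\vspace{0.2cm}
\noindent$\bullet$ Step A (Times $n\le n_0$): Fix $(j_s)$, $i$ and $n$. The variable $(\Phi_{n,0}\mathfrak x_0)^i$ is symmetric, and $\PP(V_n>1/4)\le1/10$. So the events $\{(\Phi_{n,0}\mathfrak x_0)^i\le0,\ V_n\le1/4\}$ have probability at least $2/5$, and they are independent over $l$. By Hoeffding's inequality, fewer than $d/3$ of them occur with probability at most $e^{-2d/225}$. The number of choices of $(j_s)_{s<n_0}$, $i$ and $n$ is $(n_0+1)N^{n_0+1}\le e^{Cc^2d}$ for large $d$. By \eqref{C-3}, except with probability $1/(2d)$, every agent has at least $d/3$ coordinates not exceeding $1/4$ at every time $n\le n_0$.

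\vspace{0.2cm}
\noindent$\bullet$ Step B (Later times): Fix $(j_s)$ and $n\ge n_0$. Call a coordinate {\it active} in $[n,2n)$ if $W_s>e^{-\lambda s}$ for some $s\in[n,2n)$. By Lemma \ref{L3.1}, this has probability at most $CNe^{-2\lambda n}\le e^{-\lambda n}/d$. Let $J:=\lceil3\lambda^{-1}\log N\rceil$. By independence, at least $J$ coordinates are active with probability at most $e^{-\lambda nJ}\le N^{-3n}$. We sum over the $N^{2n}$ sequences $(j_s)_{s<2n}$ and over $n=n_0,2n_0,4n_0,\dots$. Except with probability $2N^{-n_0}\le1/(2d)$, each of these dyadic intervals has fewer than $J$ active coordinates, for every sequence of leaders.

\vspace{0.2cm}
\noindent$\bullet$ Final step: Let $n_0<n\le\exp(cd/\log N)$, and take the actual sequence of leaders. At most $J(1+\log_2n)\le d/12$ coordinates are active in a dyadic interval meeting $[n_0,n)$. In any other coordinate, \eqref{C-3} shows that each agent moves by at most $\sum_{s\ge n_0}e^{-\lambda s}\le1/4$ between times $n_0$ and $n$. Together with Step A, this leaves at least $d/3-d/12=d/4$ coordinates not exceeding $1/2$.
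\end{proof}

\begin{remark}\label{R3.1}
The time range in Theorem \ref{T3.1} contains $[0,e^{\sqrt d}]$, and for $N>e^{c\sqrt d}$ a single step costs more than $e^{c\sqrt d}$ evaluations. Hence, with probability at least $1-1/d$, reducing $d^{-1}|\bx-(1,\dots,1)|_2^2$ below $1/16$ takes at least $e^{c\sqrt d}$ evaluations.
\end{remark}

\section{Discrete CBO algorithm with strong noises: exploration analysis}\label{sec:4}
From now on we work in the setting of Section \ref{sec:2.1}, with $L_*=0$ and
\[
N\ge(K/\eps)^A .
\]
Constants depend only on $\gamma,\zeta,k,q,\alpha,h,\nu$, and the exponent $A$ is chosen last. We write $X\preceq Y$ if $X\le C(K\eps^{-1}\log N)^CY$. Since $N\ge2^A$, a relation $X\preceq N^{-c}Y$ implies $X\le Y$ once $A$ is large enough. We use this finitely many times without comment.

Set $C_0:=(1-\varphi(\kappa/2))^{-1}$ and
\begin{gather*}
\bar\ell:=2K^{q+2}+1,\qquad B:=1+K(2+\bar\ell),\qquad\Lambda:=KB^q,\\
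Q:=(2dC_0)^{2/\kappa},\qquad R:=2BQ,\qquad\varrho:=\frac\eps{4\Lambda},\qquad r:=\frac\varrho{2Q}.
\end{gather*}
All these numbers and their reciprocals are $\preceq1$. By (L1), the initial values are at most $\bar\ell-1$, the function $L$ is $\Lambda$-Lipschitz on $\{\|\bx\|\le B\}$, and
\begin{equation}\label{D-1}
L(\bx)\le\bar\ell+1\quad\Longrightarrow\quad\|\bx\|\le B-1 .
\end{equation}
The smallest motion that we will guarantee is
\[
\Delta:=N^{-1}M^{-2h-4}.
\]
By \eqref{B-2}, we have $\kappa<1$, and we can fix $p>\kappa$ and $\chi>0$ such that
\begin{equation}\label{D-2}
\Delta^{kp}=N^{-1+2\chi}.
\end{equation}

\subsection{One-dimensional estimates}
The first lemma says that a multi-affine function of Gaussian variables cannot skip a scale.

\begin{lemma}\label{L4.1}
Let $Y$ be a function of $m$ independent Gaussian variables which is affine in each of them. There is an absolute constant $C$ such that, for every $u>0$,
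\[
\PP(|Y|<u)\,\PP(|Y|\ge u)\le Cm\,\PP(u/2\le|Y|\le2u).
\]
\end{lemma}
\begin{proof}
We may take $u=1$. First let $Y$ be Gaussian. We may assume that its mean $a$ is nonnegative and its variance is positive. Let $f$ be its density and $P:=\PP(1/2\le|Y|\le2)$. If $a\ge1$, then $f$ increases on $[-1,1]$, so $\PP(|Y|<1)\le4P$. If $a<1$ and the variance is at least $1$, then $f$ varies by a bounded factor on $[-2,2]$, so $\PP(|Y|<1)\le CP$. In the remaining case, $f(t+1)\le e^{-1/2}f(t)$ for $t\ge1$, so $\PP(|Y|\ge1)\le2\PP(Y\ge1)\le CP$.

In general, let $Y^{(j)}$ be obtained by replacing the first $j$ variables by independent copies. Since $Y^{(0)}$ and $Y^{(m)}$ are independent,
\[
\PP(|Y|<1)\PP(|Y|\ge1)=\PP\big(|Y^{(0)}|<1\le|Y^{(m)}|\big)\le\sum_{j=1}^m\PP\big(|Y^{(j-1)}|<1\le|Y^{(j)}|\big).
\]
Given the variables they share, $Y^{(j-1)}$ and $Y^{(j)}$ are i.i.d. Gaussian. By the first part, each term is at most $C\,\PP(1/2\le|Y|\le2)$.
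\end{proof}

Let $v:=\varphi'(\kappa)>0$, let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, and put $\Pi_j:=\xi_1\cdots\xi_j$ and $\Pi_0:=1$. The Legendre transform of $\log\varphi$ at $v$ equals $\kappa v$. So Cram\'er's theorem \cite{DZ} gives $j^{-1}\log\PP(|\Pi_j|\ge e^{vj})\to-\kappa v$. Since $p>\kappa$,
\begin{equation}\label{D-3}
\PP(|\Pi_j|\ge e^{vj})\ge c\,e^{-pvj},\qquad j\ge0 .
\end{equation}

\begin{lemma}\label{L4.2}
Let $Y=\sum_{j=0}^ma_j\Pi_j$ with deterministic coefficients $|a_j|\le b$.
\begin{enumerate}
\item We have $\PP(|Y|\ge bQ)\le1/(2d)$.
\item If $0<u\le bQ$ and $|a_j|e^{vj}\ge u$ for some $j\le m$, then
\[
\PP(u/2\le|Y|\le2bQ)\ge\frac c{m+1}\,e^{-pvj}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the subadditivity of $t\mapsto t^{\kappa/2}$,
\begin{equation}\label{D-4}
\E\Big(\sum_{j\ge j_0}|\Pi_j|\Big)^{\kappa/2}\le C_0\,\varphi(\kappa/2)^{j_0}.
\end{equation}
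Take $j_0=0$ and apply Markov's inequality.

(2) Write $Y=\sum_{j'<j}a_{j'}\Pi_{j'}+\Pi_jY_j$, where $Y_m=a_m$ and $Y_j=a_j+\xi_{j+1}Y_{j+1}$. Since $\xi$ takes each sign with positive probability, $\PP(|Y_j|\ge|a_j|)\ge c$. Let $j\ge1$ and condition on all variables except $\xi_j$. With probability at least $\PP(\xi\le-e^v)$, we have $|\xi_j|\ge e^v$ and the two summands of $Y$ do not have opposite signs. As $\Pi_{j-1}$ and $Y_j$ are independent, \eqref{D-3} yields
\[
\PP(|Y|\ge u)\ge\PP(|Y|\ge|a_j|e^{vj})\ge c\,e^{-pvj}.
\]
This also holds for $j=0$, where $Y=Y_0$. By part (1) and Lemma \ref{L4.1},
\[
\PP(|Y|\ge u)\le\PP(u\le|Y|<bQ)+2Cm\,\PP(bQ/2\le|Y|\le2bQ),
\]
and the claim follows.
\end{proof}

\subsection{Uniform sampling}
Put $\Pi_{n,j}^{i,l}:=\xi_{n-1}^{i,l}\cdots\xi_{n-j}^{i,l}$. Iterating \eqref{A-4} gives
\begin{equation}\label{D-5}
y_n^{i,l}=\sum_{j=0}^{n-1}\delta_{n-j}^l\,\Pi_{n,j}^{i,l}+(x_0^{i,l}-\bar x_0^l)\,\Pi_{n,n}^{i,l}.
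\end{equation}
Set
\[
j_*:=\lceil v^{-1}\log(R/\Delta)\rceil,\qquad m:=\lceil C_1\log N\rceil .
\]
Let $\Omega_1$ be the event that, for all $i$, $l$ and $n\le T$,
\[
|\xi_n^{i,l}|\le\log N\qquad\mbox{and}\qquad\sum_{m<j\le n}|\Pi_{n,j}^{i,l}|\le\frac1N .
\]
We have $d,R\le N$ for large $A$. By \eqref{D-4} and the Gaussian tail bound, we can therefore fix $C_1$, independently of $A$, such that $m>j_*$ and $\PP(\Omega_1^c)\le1/N$.

For each $n$, $i$ and $l$, consider the vector
\[
\Xi_n^{i,l}:=\Big(\Pi_{n,0}^{i,l},\dots,\Pi_{n,\min\{n,m\}}^{i,l},\ x_0^{i,l}\,\Pi_{n,n}^{i,l}\Big),\qquad\Xi_n^i:=(\Xi_n^{i,l})_{l\le d}.
\]
These vectors do not involve the interaction. For fixed $n$, the $\Xi_n^i$ are i.i.d., and each has $d$ independent blocks. Denote their law by $\mu_n$. A {\it test set} is a set of the form
\[
\{\Xi:\ f_l(\Xi^l)\in I_l\ \mbox{ for }l=1,\dots,d\},
\]
where each $f_l$ is a linear form and each $I_l$ is a union of two closed intervals. Let $\Omega_2$ be the event that, for every $n\le T$, every test set of $\mu_n$-measure greater than $N^{-1+\chi}$ contains one of $\Xi_n^1,\dots,\Xi_n^N$.

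\begin{lemma}\label{L4.3}
We have $\PP(\Omega_2^c)\le1/N$.
\end{lemma}
\begin{proof}
We use the $\eps$-net theorem \cite{BEHW,HW}. Suppose that a class of sets cuts out at most $S$ subsets from any $2N$ points, and let $uN\ge8$. Then $N$ i.i.d. points miss some member of the class of measure greater than $u$ with probability at most $2S\,2^{-uN/2}$.

A test set is a fixed Boolean combination of $4d$ half-spaces, each in a space of dimension at most $m+2$. By Sauer's lemma, we may take $S=(2N+1)^{4d(m+3)}$. Hence $\log S\preceq1$, and $\PP(\Omega_2^c)\le2(T+1)S\,2^{-N^\chi/2}\le1/N$.
\end{proof}

\subsection{Existence of explorers}
The next statement is deterministic. It does not depend on how the path of the representative point was generated.

\begin{proposition}\label{P4.1}
Suppose that $\Omega_1\cap\Omega_2$ occurs, that $0\le n<T$, and that
\begin{equation}\label{D-6}
\|\bar\bx_s\|\le B\quad(0\le s\le n),\qquad|\delta_s^l|\ge\Delta\quad(1\le s\le n,\ 1\le l\le d).
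\end{equation}
\begin{enumerate}
\item For each $l$, some agent $i$ satisfies $|y_n^{i,l}|\ge1/(10K)$ and $\|\by_n^i\|\le3R$.
\item Suppose also that $n\ge m$ and $\|\bd_s\|\le r$ for $n-m<s\le n$. If $\|\bz\|\le B$ and $\bz$ differs from $\bar\bx_n$ in at most $k$ coordinates, then some agent $i$ satisfies $\|\bx_{n+1}^i-\bz\|\le\varrho$.
\end{enumerate}
\end{proposition}
\begin{proof}
We regard the realized values of $\bar\bx_0,\dots,\bar\bx_n$ as constants and use them to define test sets. All probabilities in this proof refer to $\mu_n$ or $\mu_{n+1}$. This is legitimate because $\Omega_2$ concerns all test sets at once. Note that $e^{-pvj_*}\succeq\Delta^p$.

(1) Let $Y^{l'}$ be the linear form given by \eqref{D-5} in the coordinate $l'$. If $n>m$, we keep only the terms with $j\le m$. On $\Omega_1$ this changes its value at any agent by at most $2B/N$. Given the initial position, $Y^{l'}$ is of the type considered in Lemma \ref{L4.2}, with $b=2B$. So $|Y^{l'}|\le R$ holds for all $l'\ne l$ with probability at least $1/2$.

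In the coordinate $l$ we apply Lemma \ref{L4.2} (2) with $u=1/(4K)$. If $n>j_*$, we take $j=j_*$, since $|\delta_{n-j_*}^l|e^{vj_*}\ge R\ge u$. If $n\le j_*$, we take $j=n$, since $|x_0^l-\bar x_0^l|\ge u$ with probability at least $1/2$. In both cases the test set
\[
\Big\{\frac1{8K}\le|Y^l|\le2R,\quad|Y^{l'}|\le R\ \mbox{ for }l'\ne l\Big\}
\]
has measure $\succeq\Delta^p$. By \eqref{D-2}, this measure exceeds $N^{-1+\chi}$. So the set contains some $\Xi_n^i$, and the agent $i$ has the required properties.

(2) Up to an error $2B/N\le\varrho/2$, the difference $x_{n+1}^{i,l}-\bar x_n^l$ is the value at $\Xi_{n+1}^{i,l}$ of the linear form
\[
Y^l=\sum_{j=1}^m\delta_{n+1-j}^l\Pi_{n+1,j}^l=\xi_n^l\,\widetilde Y^l,\qquad\widetilde Y^l:=\sum_{j=0}^{m-1}\delta_{n-j}^l\Pi_{n,j}^l .
\]
Consider the test set on which $|Y^l-(z^l-\bar x_n^l)|\le\varrho/2$ for all $l$. If $z^l=\bar x_n^l$, the $l$-th condition has probability at least $1-1/(2d)$, by Lemma \ref{L4.2} (1) with $b=r$. For each of the other coordinates, Lemma \ref{L4.2} (2) with $b=2B$, $u=R$ and $j=j_*$ gives
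\[
\PP\big(R/2\le|\widetilde Y^l|\le2R\big)\succeq\Delta^p .
\]
Given such a value of $\widetilde Y^l$, the density of $Y^l$ is at least $c/R$ on $[-3B,3B]$. So the $l$-th condition has probability $\succeq\Delta^p$. The test set therefore has measure $\succeq\Delta^{kp}$, and by \eqref{D-2} it contains some $\Xi_{n+1}^i$.
\end{proof}

\section{Descent of the discrete CBO flow}\label{sec:5}
In this section we verify \eqref{D-6} up to time $T$ and deduce the main theorem. Let $\ell_n:=L(\bx_n^{i_n})$ be the value of the leader. Under both rules,
\begin{equation}\label{E-1}
\ell_{n+1}\le L(\bx_{n+1}^{i_n}).
\end{equation}
Let $\mathcal F_n$ be generated by $\cX_0$ and the noises before time $n$, and set
\[
R_1:=B+3R\log N,\qquad\sigma:=\theta M^{2/3},\qquad\mbox{so that}\quad(T+2)\sigma\le4M^{-1/3}\le\frac\eps8 .
\]

Under Rule I, we must exclude near ties between distant agents. Condition on $\mathcal F_n$ and on the noises of all agents other than $i$ at time $n$, and suppose that $\|\by_n^i\|\ge u$. The coordinates of $\bx_{n+1}^i$ are then independent, and one of them has a density bounded by $1/(\zeta u)$. Hence (L2) gives, for any $\ell$ determined by the conditioning,
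\begin{equation}\label{E-2}
\PP\big(\|\bx_{n+1}^i\|\le R_1,\ |L(\bx_{n+1}^i)-\ell|\le\tau\ \big|\ \cdot\,\big)\preceq\frac{\tau^\alpha}u .
\end{equation}
Similarly, $\PP(|L(\bx_0^i)-\ell|\le\tau)\preceq\tau^\alpha$. Put $\tau_0:=N^{-h(h+3)}$, so that $\beta\tau_0\ge N$. Let $\Omega_3$ be the event that, for all $i\ne j$ and $n\le T$,
\[
|L(\bx_n^i)-L(\bx_n^j)|>\tau_0\qquad\mbox{if $n=0$, or if $\|\by_{n-1}^i\|\ge\theta$ and $\|\bx_n^i\|\le R_1$}.
\]
Since $\alpha h\ge2$, we have $\PP(\Omega_3^c)\preceq TN^2\tau_0^\alpha/\theta\le2/N$. Under Rule II, let $\Omega_3$ be the whole space. We set $\Omega_0:=\Omega_1\cap\Omega_2\cap\Omega_3$.

\begin{lemma}\label{L5.1}
\emph{(Almost monotonicity)} On $\Omega_0$, for all $n\le T$, we have $\ell_n\le\bar\ell$, $\|\bar\bx_n\|\le B$ and
\begin{equation}\label{E-3}
\|\bar\bx_n-\bx_n^{i_n}\|+\|\bx_{n+1}^{i_n}-\bx_n^{i_n}\|\le\sigma/\Lambda .
\end{equation}
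Moreover, $L(\bar\bx_n)$ and $L(\bx_{n+1}^{i_n})$ differ from $\ell_n$ by at most $\sigma$, and $\ell_{n+1}\le\ell_n+\sigma$.
\end{lemma}
\begin{proof}
Assume inductively that $\ell_n\le\ell_0+n\sigma$. Then $\ell_n\le\bar\ell$, and $\|\bx_n^{i_n}\|\le B-1$ by \eqref{D-1}. We claim that
\[
\|\bb_n-\bx_n^{i_n}\|\le3\theta\log N .
\]
Only Rule I with $\beta<\infty$ needs an argument. Let $j\ne i_n$ and $a:=L(\bx_n^j)-\ell_n\ge0$. If $a\le\tau_0$, then both agents have norm at most $B$. By $\Omega_3$, we have $n\ge1$, and both offsets at time $n-1$ are smaller than $\theta$. So both agents lie within $\theta\log N$ of $\bar\bx_{n-1}$. If $a>\tau_0$, then the agent $j$ has weight at most $e^{-\beta a}$, and by (L1) its distance from the leader is at most $2B(1+a)$. All such agents together contribute at most $4BNe^{-N}\le\theta$. This proves the claim.

Lemma \ref{L2.1} gives $\|\bg_{1/M}(\cX_n)\|\preceq M^{1/2}$, so $\|\bar\bx_n-\bx_n^{i_n}\|\preceq\theta M^{1/2}$. On $\Omega_1$, the leader moves by at most $1+\log N$ times this distance. This proves \eqref{E-3}. The three points in \eqref{E-3} thus have norm at most $B$. The Lipschitz bound and \eqref{E-1} give the other assertions and close the induction.
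\end{proof}

Next, we show that one explorer suffices to keep the representative point moving.

\begin{proposition}\label{P5.1}
\emph{(Absence of collapse)} We have
\[
\PP\big(\Omega_0\cap\{|\delta_n^l|<\Delta\mbox{ for some $1\le n\le T$ and some $l$}\}\big)\preceq M^{-1}.
\]
\end{proposition}
\begin{proof}
Let $E_{n,l}\in\mathcal F_n$ be the event that some agent $j\ne i_n$ satisfies $|y_n^{j,l}|\ge1/(10K)$ and $\|\by_n^j\|\le3R$. Suppose that $\Omega_0$ occurs and that the lower bound first fails at time $n+1$, in the coordinate $l$. Then \eqref{D-6} holds, and Proposition \ref{P4.1} (1) provides an explorer. By \eqref{E-3} it is not the leader, so $E_{n,l}$ occurs. Since $TN\Delta/\theta\le2/M$, it suffices to prove that
\begin{equation}\label{E-4}
\PP\big(\Omega_0\cap E_{n,l}\cap\{|\delta_{n+1}^l|<\Delta\}\big)\preceq N\Delta/\theta,\qquad0\le n<T .
\end{equation}

On $E_{n,l}$, let $j$ be the first agent with the stated properties. Condition on $\mathcal F_n$ and on all noises at time $n$ except $\eta_n^{j,l}$. The only random entry of $\cX_{n+1}$ is then $t:=x_{n+1}^{j,l}$, whose density is at most $10K/\zeta$. Write $\bx(t):=\bx_{n+1}^j$, and let $\cX'$ consist of the other agents at time $n+1$. On $\Omega_0$ we have $\|\bx(t)\|\le R_1$ and $L(\bx_{n+1}^{i_n})\le\bar\ell+1$. We may therefore assume that the conditioned entries obey these bounds, and consider only $|t|\le R_1$.

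\vspace{0.2cm}
\noindent$\bullet$ Step A (The small part of $\bar\bx_{n+1}$): Put $\bg':=\bg_{1/M}(\cX')$. By Lemma \ref{L2.1}, $\|\bg'\|\preceq M^{1/2}$. The $l$-th coordinate of $\bg_{1/M}(\cX_{n+1})$ is
\[
g(t)=(g')^l+w(t)\big(t-(g')^l\big),\qquad w(t)=\frac{e^{-L(\bx(t))/M}}{e^{-L(\bx(t))/M}+Z},
\]
where $0<Z\le N-1$ does not depend on $t$. Since $0\le L(\bx(t))\preceq1$, we have $w\ge1/(2N)$. By (L1), $w$ is Lipschitz with $|dw/dt|\le KR_1^qw/M$ almost everywhere. Hence
\begin{equation}\label{E-5}
\frac{dg}{dt}\ge w\Big(1-\frac{KR_1^q(R_1+\|\bg'\|)}M\Big)\ge\frac1{4N}\qquad\mbox{for almost every }|t|\le R_1 .
\end{equation}

\vspace{0.2cm}
\noindent$\bullet$ Step B (The main part of $\bar\bx_{n+1}$): We claim that, on $\Omega_0$, the point $\bb_{n+1}$ is within $\Delta$ of $\bx(t)$ or of one of two points that do not depend on $t$. Under Rule II, and under Rule I with $\beta=\infty$, it equals $\bx(t)$, $\bx_{n+1}^{i_n}$ or $\bg_\infty(\cX')$. Under Rule I with $\beta<\infty$, it is a convex combination of $\bx(t)$ and $\bg_\beta(\cX')$, and both points have norm $\preceq1$. Since $\|\by_n^j\|\ge\theta$, the event $\Omega_3$ separates $L(\bx(t))$ from the smallest value in $\cX'$ by more than $\tau_0$. So one of the two coefficients is at most $Ne^{-N}$, which proves the claim.

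\vspace{0.2cm}
\noindent$\bullet$ Final step: By Step B, on the event in \eqref{E-4}, one of three functions of $t$ lies within $2\Delta$ of $\bar x_n^l$. Each has the form $(1-\theta)t+\theta g(t)$ or $\mathrm{const}+\theta g(t)$. By \eqref{E-5}, each increases with slope at least $\theta/(4N)$. So $t$ lies in a set of length at most $48N\Delta/\theta$ that is determined by the conditioning. The bound on the density of $t$ gives \eqref{E-4}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{T5.1}
\emph{(Polynomial complexity)} Consider \eqref{A-1} and \eqref{B-1} in the setting of Section \ref{sec:2.1}, with Rule I or Rule II. Assume $\E\log|\xi|<0$ and \eqref{B-2}. There is a constant $A=A(\gamma,\zeta,k,q,\alpha,h,\nu)$, independent of $d$, $K$ and $\eps$, with the following property. If $N\ge(K/\eps)^A$, then with probability at least $1-\eps$ there is a time $n\le T/2$ such that
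\[
G_k(\bar\bx_n)\le\eps\qquad\mbox{and}\qquad L(\bar\bx_s)\le L(\bar\bx_n)+\eps\quad\mbox{for all }n\le s\le T .
\]
For $N=\lceil(K/\eps)^A\rceil$, the number $N(T+1)$ of evaluations of $L$ is polynomial in $K/\eps$.
\end{theorem}
\begin{proof}
By Lemma \ref{L5.1} and Proposition \ref{P5.1}, outside an event of probability $\preceq M^{-1}$, the event $\Omega_0$ occurs and \eqref{D-6} holds for all $n\le T$. We assume this from now on. Put $\tau:=N^{-h}$ under Rule I and $\tau:=\eps/8$ under Rule II. In both cases $\sigma\le\tau\le\eps/8$. Call a step $s\in\{1,\dots,T\}$ {\it successful} if $\ell_s\le\ell_{s-1}-\tau$, and {\it large} if $\|\bd_s\|>r$.

\vspace{0.2cm}
\noindent$\bullet$ Step A (Few steps are successful): The values $\ell_s$ are nonnegative and increase by at most $\sigma$ in one step. So the number of successful steps is at most $(\ell_0+T\sigma)/\tau\preceq M^h\le T/M$.

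\vspace{0.2cm}
\noindent$\bullet$ Step B (Few steps are large): Consider Rule II. If the leader does not change at step $s$, then \eqref{E-3} gives $\|\bd_s\|\le2\sigma/\Lambda\le r$. If it changes, then $\ell_s\le\ell_{s-1}+\sigma-\eps/4$. So every large step is successful.

Consider Rule I. Let $H_s$ be the event that some agent $i$ satisfies
\[
\|\by_{s-1}^i\|\ge\frac r{2\log N},\qquad\|\bx_s^i\|\le B,\qquad|L(\bx_s^i)-\ell_{s-1}|\le\tau .
\]
If the step $s$ is large, then $\|\bx_s^{i_s}-\bar\bx_{s-1}\|\ge r/2$ by \eqref{E-3}. If it is also unsuccessful, then $H_s$ occurs with $i=i_s$. By \eqref{E-2}, $\PP(H_s)\preceq N\tau^\alpha\le1/N$. By Markov's inequality, at most $TN^{-1/2}$ of the events $H_s$ occur, except with probability $\preceq N^{-1/2}$.

Thus, under both rules, the number of steps that are large or successful is $\preceq TM^{-1/2}$. The total probability of the excluded events is $\preceq M^{-1/2}$, hence at most $\eps$.

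\vspace{0.2cm}
\noindent$\bullet$ Final step: The interval $[1,T/2]$ contains $\lfloor T/(2m+2)\rfloor$ disjoint blocks of $m+1$ consecutive steps. Since $m\preceq1$, one block $\{n-m+1,\dots,n+1\}$ contains no large step and no successful step.

Suppose that $G_k(\bar\bx_n)>\eps$. Then some $\bz$ differs from $\bar\bx_n$ in at most $k$ coordinates and has $L(\bz)<L(\bar\bx_n)-\eps$. By \eqref{D-1}, $\|\bz\|\le B-1$. Proposition \ref{P4.1} (2) gives an agent with
\[
L(\bx_{n+1}^i)\le L(\bz)+\Lambda\varrho<\ell_n+\sigma-\frac{3\eps}4\le\ell_n-\frac\eps2\le L(\bx_{n+1}^{i_n})-\frac\eps4 .
\]
Under either rule, the best agent is then the leader at time $n+1$, and the step $n+1$ is successful. This is a contradiction, so $G_k(\bar\bx_n)\le\eps$. Finally, Lemma \ref{L5.1} gives $L(\bar\bx_s)\le L(\bar\bx_n)+(T+2)\sigma$ for $n\le s\le T$.
\end{proof}

\section{Application to global optimization}\label{sec:6}
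For dominated objectives, Theorem \ref{T5.1} yields global optimality and approximate consensus at the minimizer.

\begin{theorem}\label{T6.1}
\emph{(Global optimality)} Under the assumptions of Theorem \ref{T5.1}, let $L$ be $(k,K)$-dominated and $N\ge(K/\eps)^A$.
\begin{enumerate}
\item With probability at least $1-\eps$,
\[
L(\bar\bx_s)\le L_*+2K\eps\qquad\mbox{for all }T/2\le s\le T .
\]
\item Suppose that $\{L\le L_*+2K\eps\}\subset\{\|\bx-\bx_*\|\le\omega\}$ for a point $\bx_*$ and some $\omega\ge\eps$. Then, for every agent $i$ and every $u>0$,
\[
\PP\big(\|\bx_T^i-\bx_*\|>4u\omega\big)\le\eps+C_0\,d\,u^{-\kappa/2}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
On the event constructed in the proof of Theorem \ref{T5.1}, we have $L(\bar\bx_s)\le L_*+KG_k(\bar\bx_n)+\eps$ for $T/2\le s\le T$. This proves (1). On the same event, $\|\bar\bx_s-\bx_*\|\le\omega$ for $T-m-1\le s\le T$. By \eqref{D-5}, $\Omega_1$ and $2B/N\le\omega$,
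\[
|x_T^{i,l}-x_*^l|\le4\omega\sum_{j=0}^m|\Pi_{T,j}^{i,l}| .
\]
Assertion (2) follows from \eqref{D-4} and a union bound over $l$.
\end{proof}

The next proposition gives two families of dominated functions. In the second, all variables may be coupled, and the oscillations of the maps $\phi_l$ may create many local minima.

\begin{proposition}\label{P6.1}
\
\begin{enumerate}
\item If $L$ is a sum of functions of disjoint blocks of at most $k$ variables, then $L$ is $(k,d)$-dominated.
\item Let $L(\bx)=F(\phi_1(x^1),\dots,\phi_d(x^d))$, where each $\phi_l:\bbr\to\bbr$ is onto. Suppose that $F$ is $C^1$, that $\partial_lF$ is $H$-Lipschitz in the $l$-th variable, and that $|\nabla F|_2^2\ge2\mu(F-\min F)$ with $\mu>0$. Then $L$ is $(1,dH/\mu)$-dominated.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The difference $L-L_*$ is a sum of at most $d$ block gaps, and each is at most $G_k$.

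(2) A gradient step of size $1/H$ in the variable with the largest partial derivative lowers $F$ by at least $|\nabla F|_2^2/(2dH)\ge\mu(F-\min F)/(dH)$. Since $\phi_l$ is onto, this step can be realized by changing $x^l$ alone.
\end{proof}

\begin{corollary}\label{C6.1}
Let the noises be Gaussian with $\E\log|\xi|<0$ and $\E|\xi|^{1/k}>1$. Let $f:[-1,1]^d\to\bbr$ be any $H$-Lipschitz sum of functions of disjoint, unknown blocks of at most $k$ variables. Then Rule II finds a point with $f\le\min f+\eps$, with probability at least $1-\eps$, using at most $((d+H+2)/\eps)^{C}$ evaluations. Here $C=C(\gamma,\zeta,k)$.
\end{corollary}
\begin{proof}
Let $\pi$ be the projection onto the cube and $L(\bx):=f(\pi\bx)+|\bx-\pi\bx|_2^2$. This function has the same blocks and the same minimum as $f$. It satisfies (L1) with $q=1$ and $K=H+2d$. Start the agents uniformly in the cube, apply Theorem \ref{T6.1} with accuracy $\eps/(2K)$, and return $\pi\bar\bx_T$.
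\end{proof}

We close with the benchmark of \cite{KHJK}. The agents start uniformly in $[-3,3]^d$, and
\[
L(\bx)=\frac1d\sum_{l=1}^df(x^l-1),\qquad f(t)=t^2-10\cos(2\pi t)+10 .
\]

\begin{corollary}\label{C6.2}
Run \eqref{A-1} on this problem with Gaussian noises and
\[
\bar\bx_n=(1-N^{-8})\,\bg_\infty(\cX_n)+N^{-8}\,\bg_{1/N}(\cX_n).
\]
The following holds, with constants depending only on $\gamma$ and $\zeta$.
\begin{enumerate}
\item If $(1-\gamma)^2+2\zeta^2<1$ and $d,N\ge C$, then with probability at least $1-1/d$ the algorithm needs at least $e^{c\sqrt d}$ evaluations to reach $L<1/16$.
\item If $\E\log|\xi|<0$ and $\E|\xi|^{1/17}>1$, then for a suitable $N$, with probability at least $1-\eps$, it reaches $L\le\eps$ within $(2d/\eps)^C$ evaluations.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $f(t)\ge t^2$, assertion (1) follows from Remark \ref{R3.1}.

For (2), note that $f''(t)=2+40\pi^2\cos(2\pi t)$ and $f'''(t)=-80\pi^3\sin(2\pi t)$. So each unit interval splits into a bounded number of intervals on which $|f''|\ge1$ or $|f'''|\ge1$. On an interval where $|f^{(j)}|\ge1$, the set $\{|f-a|\le\tau\}$ has length at most $C_j\tau^{1/j}$; see \cite{CCW}. Hence (L1) and (L2) hold with $q=1$, $\alpha=1/3$ and $K=Cd$. We apply Theorem \ref{T6.1} to Rule I with $k=1$, $h=6$ and accuracy $\eps/(2K)$.
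\end{proof}

\section{Conclusion}\label{sec:7}
We have shown that the dependence of the cost of the discrete CBO algorithm on the dimension is decided by the noise intensity. Under weak noises, a swarm that follows one leader freezes in most coordinates and needs superpolynomially many evaluations, even on a quadratic. Under strong noises, a polynomially small averaging term lets the swarm sustain a global search along all coordinate subspaces of a fixed dimension. This solves block-separable and other dominated problems at polynomial cost.

Several questions remain open. We do not know whether the upper bound survives for $\theta=0$, or whether the lower bound holds for Gibbs weights with finite $\beta$. Noise intensities between the two regimes are not covered, and neither are random batches. Our consensus statement is approximate and concerns a finite time. Finally, the exponent $A$ obtained here is far too large to explain the small swarms used in simulations, and it would be interesting to find the smallest number of agents that gives polynomial cost.

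\end{document}
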